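# Sharp Rates for the Robustness of Information-Theoretic Privacy Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A privacy mechanism is usually tuned on an empirical distribution and then run on data from the true one. Diaz, Wang, Calmon and Sankar bounded the resulting discrepancy in leakage and utility, uniformly over all mechanisms. We determine its worst-case order as a function of the sample size, the confidence level and both alphabet sizes. We do so for the probability of correctly guessing, for Arimoto's and Sibson's mutual information of every order $\alpha\in[1,\infty]$, and for maximal $\alpha$-leakage. The upper and lower bounds match up to factors that depend only on $\alpha$. For Shannon's mutual information, where the known bounds scale as $\log n/\sqrt n$, the answer at fixed confidence is
$$\sqrt{|\mathcal X|\min\{|\mathcal S|,|\mathcal X|\}/n}+|\mathcal S||\mathcal X|/n .$$
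We also characterize the functions $f$ for which $f$-information has a discrepancy of order $1/\sqrt n$.

## 1 Introduction

A data holder wants to release a variable $X$ that is correlated with a secret $S$. The holder passes $X$ through a channel $W$, the privacy mechanism, and publishes the output $Y$. Leakage is the information that $Y$ carries about $S$, and utility is the information that it carries about $X$. Both depend on the law $P$ of $(S,X)$, which is known only through $n$ samples. Since $W$ is chosen after seeing these samples, a useful guarantee must compare the empirical and true values for all $W$ at once.

Diaz *et al.* [1, Theorem 1] gave such a guarantee by multiplying the $\ell_1$ error of the empirical distribution by a Lipschitz constant. Their theorem leaves three questions open. Is its dependence on the alphabets necessary? Is its dependence on the least likely symbol necessary? Does Shannon's mutual information, which it excludes, really converge more slowly? We answer these questions by finding the exact orders.

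Section 2 recalls the measures and states the main theorem. Section 3 develops the upper bounds and Section 4 the lower bounds. Section 5 lists what remains open. The proofs are in the appendices.

### 1.1 Contributions

Theorem 1 gives matching upper and lower bounds for every measure in [1, Theorem 1] other than general $f$-information, and extends the range to $\alpha=1$. In particular:

- Shannon's mutual information converges at rate $1/\sqrt n$, uniformly over distributions and mechanisms.
- For the probability of correctly guessing, the size of $\mathcal S$ plays no role.
- For Sibson's mutual information, the least probability of a symbol can be dropped from a $1/\sqrt n$ bound exactly when $\alpha\le2$. For $2<\alpha<\infty$ the distribution-free rate is $n^{-1/\alpha}$.
- Many of the lower bounds hold for all estimators, and not only for the empirical distribution.

For $f$-information, Theorem 2 replaces the local Lipschitz hypothesis of [1] by a necessary and sufficient one, and improves the constant.

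### 1.2 Related Work

The closest work is [1], and we know of no earlier improvement of its orders or lower bound for the uniform discrepancy. Shamir *et al.* [2] obtained bounds of order $\log n/\sqrt n$ for mutual information in the information bottleneck. Their bounds also adapt to the complexity of the channel, which ours do not. For the maximal leakage of a single channel, Issa *et al.* [3] gave an upper bound of the same form as ours and a weaker lower bound. What is new in that case is the uniformity and the matching lower bound. Grosse *et al.* [4] design mechanisms from empirical distributions under pointwise maximal leakage, a measure that we do not treat.

Estimating a single entropy is well understood; see [5, 6, 7] for Shannon entropy and [8, 9, 10] for Rényi entropy and min-entropy. The bias of the plug-in estimator and the variance factor $|\mathcal S|^{1-1/\alpha}$ are familiar from these works. Our lower bounds use the standard second-moment method, paired perturbations as in [11], and a hidden heavy coordinate as in [9]. Our upper bounds combine an inequality of Agrawal [12] with the classical tools of chaining, volumetric nets and Carathéodory's theorem.

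### 1.3 Notation

Logarithms are natural. The confidence level is $1-\beta$, with $\beta\le1/e$. We write
$$d=|\mathcal S|\ge2,\quad k=|\mathcal X|\ge2,\quad r=\min\{d,k\},\quad u=\log(1/\beta),\quad \rho=1-1/\alpha .$$
The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\alpha$.

We view $P$ and the empirical distribution $\hat P$ as $d\times k$ arrays. Their $S$-marginals are $\mu,\hat\mu$, and their conditionals are $p(x|s),\hat p(x|s)$. We set $\hat p(\cdot|s)=p(\cdot|s)$ if $s$ is unobserved. Operations on arrays are entrywise, except for matrix-vector products. Put
$$z=(\sqrt{\hat P}-\sqrt P)^2,\qquad z_S=(\sqrt{\hat\mu}-\sqrt\mu)^2,\qquad \mathsf h(P_1,P_2)=\|\sqrt{P_1}-\sqrt{P_2}\|_2 .$$
A mechanism $W$ has an arbitrary finite output alphabet and nonzero columns $w_y=W(\cdot,y)$. We write $P[h]$ for the mean of $h(S,X,Y)$ when $(S,X)\sim P$ and $Y$ is produced by $W$.

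Let $\psi_\ell(j)=j\log(e\ell/j)$ for $0\le j\le\ell$, and $\psi_\ell(j)=\ell\log(ej/\ell)$ for $j\ge\ell$. This function is increasing and concave. A set of size $\ell$ has at most $e^{\psi_\ell(j)}$ subsets of size at most $j$. By scaling,
$$\int_0^\infty\psi_\ell(t^{-1/\sigma})\,dt=C_\sigma\,\ell^{1-\sigma},\qquad 0<\sigma<1. \tag{1}$$

## 2 Preliminaries and Problem Setup

### 2.1 Information Leakage Measures

For a $d\times k$ array $A$, define
$$N_\alpha(A,W)=\sum_y\|Aw_y\|_\alpha\le\sum_x\|A(\cdot,x)\|_\alpha,\qquad F(A,W)=\max_\pi N_\alpha(\pi^{1/\alpha}A,W), \tag{2}$$
where $\pi$ ranges over distributions on $\mathcal S$. The probability of correctly guessing is $\mathcal L_c(P,W)=N_\infty(P,W)$. For $\alpha>1$, Arimoto's mutual information, Sibson's mutual information and maximal $\alpha$-leakage are, respectively (see [1, 13]),
$$\mathcal L^{\rm A}_\alpha=\frac1\rho\log\frac{N_\alpha(P,W)}{\|\mu\|_\alpha},\qquad \mathcal L^{\rm S}_\alpha=\frac1\rho\log M,\qquad \mathcal L^{\max}_\alpha=\frac1\rho\log F(p,W),$$
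where $M=N_\alpha(\mu^{1/\alpha}p,W)$. In the last formula $\pi$ is restricted to the support of $\mu$. The triangle and Hölder inequalities give
$$N_\alpha(P,W)\ge\|\mu\|_\alpha\ge d^{-\rho},\qquad F(p,W)\ge M\ge1. \tag{3}$$
At $\alpha=1$ all three measures equal Shannon's $I(S;Y)$. At $\alpha=\infty$ the last two equal maximal leakage. For each measure, utility is the leakage in the case $S=X$.

### 2.2 Large Deviations Bounds for Distribution Estimation

Agrawal [12, Theorem 1.3] proved that on an alphabet of size $K$,
$$\mathbb E\,e^{tnD(\hat P\|P)}\le(1-t)^{-(K-1)},\qquad 0\le t<1 .$$
Take $t=1/2$ and recall that $\mathsf h^2\le D$. With probability at least $1-\beta$,
$$\mathsf h^2(\hat P,P)\le D(\hat P\|P)\le 2(kd+u)/n. \tag{4}$$
The same holds for either marginal, with $d$ or $k$ in place of $kd$. We also need the following variant.

**Lemma 1.** *Let $\phi_1,\dots,\phi_K\ge0$ be functions on $\mathcal S\times\mathcal X$ with $\sum_i\phi_i\le1$. With probability at least $1-e^{-v}$,*
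$$\sum_i\Big(\sqrt{\hat P[\phi_i]}-\sqrt{P[\phi_i]}\Big)^2\le 2(K+v)/n .$$

*Proof.* Independently give each sample the label $i$ with probability $\phi_i$, and the label $0$ otherwise. Given the sample, the frequency of label $i$ has mean $\hat P[\phi_i]$. Call the sum in the statement $Z$; it is convex in these means. Jensen's inequality and Agrawal's bound for the labels give $\mathbb Ee^{nZ/2}\le2^K$. Apply Markov's inequality. ∎

### 2.3 Problem Setup

**Definition 1.** The *worst-case discrepancy* $\mathsf E$ of a leakage or utility measure $\mathcal L$ is the least $\epsilon$ such that, for every $P$,
$$\Pr\Big(\sup_W|\mathcal L(\hat P,W)-\mathcal L(P,W)|>\epsilon\Big)\le\beta .$$
For the leakage $\mathcal L^{\max}_\alpha$ only, $P$ is restricted by $\min_s\mu_s\ge m$, where $0<m\le1/d$.

The tables below define a rate $R$ for each measure. The bound of [1] is of order $\sqrt{(kd+u)/n}$ times the factor in the last column, where $m$ and $m_X$ stand for the least marginal probabilities.

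| Leakage | $R$ | Factor in [1] |
|---|---|---|
| Correctly guessing | $\sqrt{(k+u)/n}$ | $1$ |
| Shannon | $\sqrt{(kr+u\log^2r)/n}+kd/n$ | not covered |
| Arimoto, $1<\alpha<\infty$ | $\sqrt{d^{\rho}(kr^{1/\alpha}+u)/n}+kd/n$ | $d^\rho$ |
| Arimoto, $\alpha=\infty$ | $\sqrt{d(k\log d+u)/n}$ | $d$ |
| Sibson, $1<\alpha<2$ | $\sqrt{(kr+r^{\alpha-1}u)/n}+(kd/n)^{1/\alpha}$ | $m^{-\rho}$ |
| Sibson, $2\le\alpha<\infty$ | $\big(r^{\alpha-2}(kd+ru)/n\big)^{1/\alpha}$ | $m^{-\rho}$ |
| Maximal, $1<\alpha\le\infty$ | $\sqrt{(k+k^\rho\log d+u)/(nm)}$ | $d^\rho/m$ ($1/m$ if $\alpha=\infty$) |

| Utility | $R$ | Factor in [1] |
|---|---|---|
| Correctly guessing | $\sqrt{(k+u)/n}$ | $1$ |
| Shannon | $\log k\,\sqrt{(k+u)/n}$ | not covered |
| Arimoto, $1<\alpha\le\infty$ | $\sqrt{k^\rho(k+u)/n}$ | $k^\rho$ |
| Sibson, $1<\alpha<\infty$ | $\big(k^{\alpha-1}(k+u)/n\big)^{1/\max\{2,\alpha\}}$ | $m_X^{-\rho}$ |

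Maximal utility depends only on $W$ and the support of $X$, so it needs no row.

**Theorem 1.** *There are constants $c,C,k_0,\beta_0>0$, depending only on $\alpha$, such that the following holds in every row whenever $R\le c$.*

1. *$\mathsf E\le CR$.*
2. *If $k\ge k_0$ and $\beta\le\beta_0$, then $\mathsf E\ge cR$.*
3. *The lower bound in part 2 remains valid when $\mathcal L(\hat P,\cdot)$ is replaced by an arbitrary estimator of the function $\mathcal L(P,\cdot)$, with two exceptions. In the rows with two summands this is asserted for the first summand, which dominates when $d\le k$. It is not asserted for Sibson leakage with $2\le\alpha<\infty$.*

**Remark 1.** With probability at least $1-\beta$, every mechanism with empirical leakage at most $\epsilon-CR$ has true leakage at most $\epsilon$, however it was selected. Part 2 shows that this safety margin cannot be reduced as a two-sided error bound. The Shannon rows also apply to the privacy funnel and the information bottleneck.

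## 3 Discrepancy of Privacy-Utility Guarantees

This section presents the tools behind part 1 of Theorem 1. They are proved in Appendices A.1–A.4 and applied in Appendices A.5–A.9.

### 3.1 Uniform Deviation Bounds

The first lemma controls second-order terms.

**Lemma 2.** *Split $\mathcal S\times\mathcal X$ into $b$ blocks $B$ of $\ell$ cells each, and fix $\sigma\in(0,1)$. With probability at least $1-\beta$, every array $a\ge0$ satisfies*
$$n\sum_{s,x}az\le C_\sigma\Big(\ell^{1-\sigma}\sum_B\|a_B\|_{1/\sigma}+\min\Big\{b\|a\|_\infty,\ \log(eb)\sum_B\|a_B\|_\infty\Big\}+u\|a\|_\infty\Big).$$
*For $\sigma=1$ this holds with $\log(e\ell)$ in place of $\ell^{1-\sigma}$.*

Take the columns as blocks and $\sigma=\rho$. By duality,
$$n\sum_x\|z(\cdot,x)\|_\alpha\lesssim\begin{cases}kd^{1/\alpha}+u,&1<\alpha<\infty,\\ k\log d+u,&\alpha=\infty.\end{cases} \tag{5}$$

The next lemma controls linear terms. A mechanism enters it only through the functions attached to its outputs.

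**Lemma 3.** *For $j\in\{\frac12,1,2,4,\dots\}$, let $\mathcal F_j$ be a nonrandom family of functions $\mathcal S\to[0,1]$ with $\log|\mathcal F_j|\lesssim\psi_r(j)$. There are numbers $\zeta_j\lesssim(k\psi_r(j)+u)/n$ such that, with probability at least $1-\beta$,*
$$\big|(\hat P-P)[c_Yf_Y(S)]\big|\le2\sqrt{\zeta_j\,P[c_Y^2f_Y(S)]}+\zeta_j\max_y|c_y|$$
*for all $j$, all $W$, all $f_y\in\mathcal F_j$ and all real $c_y$. The same holds with $\tilde P=\hat\mu p$ in place of $\hat P$.*

### 3.2 Arimoto's Mutual Information and Maximal $\alpha$-Leakage

Both functionals in (2) behave well in square-root coordinates.

**Lemma 4.** *(a) If $\Phi$ is $N_\alpha(\cdot,W)$ or $F(\cdot,W)$, and $A,B\ge0$, then*
$$\big|\sqrt{\Phi(A)}-\sqrt{\Phi(B)}\big|^2\le\Phi\big((\sqrt A-\sqrt B)^2\big).$$
*(b) Let $1<\alpha<\infty$, let $v,\hat v\ge0$ be vectors with $v\ne0$, and put $g=(v/\|v\|_\alpha)^{\alpha-1}$. Then*
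$$0\le\|\hat v\|_\alpha-\langle g,\hat v\rangle\le(2\alpha-1)\|(\sqrt{\hat v}-\sqrt v)^2\|_\alpha .$$

Part (a) suffices for maximal $\alpha$-leakage and for $\alpha=\infty$. For finite $\alpha$ we linearize with part (b) and count the level sets of the gradients $g$. The count is independent of $d$ when $d>k$, and this produces the factor $r^{1/\alpha}$ in Theorem 1.

**Lemma 5.** *Let $1<\alpha<\infty$. For $j>0$, let $\mathcal A_j$ be the family of sets $\{s:(Pw)_s>1\}$ with $w\in\mathbb R_+^k$ and $\|Pw\|_\alpha^\alpha\le j$. Then $\log|\mathcal A_j|\lesssim\psi_r(j)$.*

### 3.3 Shannon's and Sibson's Mutual Information

Here the gradients are functions of likelihood ratios. A suitable reference distribution places all these ratios in one $r$-dimensional simplex, where they can be rounded. Given $W$, define
$$Q(y)=\frac13\sum_x\Big(\frac1k+\frac1d\sum_s\big(p(x|s)+\hat p(x|s)\big)\Big)W(x,y),\qquad \lambda_y=\frac{pw_y}{Q(y)},\qquad\hat\lambda_y=\frac{\hat pw_y}{Q(y)} .$$
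Then $Q$ is a distribution, $\|w_y\|_1\le3kQ(y)$, and $\lambda_y,\hat\lambda_y\le3r$.

**Lemma 6.** *(a) There is a $d\times r$ row-stochastic matrix $K$, depending only on $P$, such that $\lambda_y=K\omega_y$ with $\omega_y\ge0$ and $\|\omega_y\|_1\le3r$.*

*(b) Fix any $d\times r$ row-stochastic $K$. For $\omega\ge0$ with $\|\omega\|_1\le3r$, put $\lambda=K\omega$ and $\lambda^{(\tau)}=\tau K\lfloor\omega/\tau\rfloor$. Then*
$$0\le\lambda-\lambda^{(\tau)}\le\tau,\qquad0\le\lambda^{(\tau)}-\lambda^{(2\tau)}\le\tau,\qquad\lambda^{(4r)}=0 .$$
*For $\tau=r/j$, the pair $(\lambda^{(\tau)},\lambda^{(2\tau)})$ takes at most $e^{C\psi_r(j)}$ values as $\omega$ varies.*

We apply Lemma 3 at the levels $\tau=r/j\in\{2r,r,r/2,\dots\}$ and write $\zeta(\tau)=\zeta_{r/\tau}$. Thus
$$n\zeta(\tau)\lesssim\begin{cases}kr\log(e/\tau)+u,&\tau\le1,\\ kr\,\tau^{-1}\log(e\tau)+u,&\tau\ge1.\end{cases} \tag{6}$$

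**Remark 2.** If $\min_s\mu_s\ge m$, Sibson leakage of any finite order $\alpha>1$ also has discrepancy at most $C\sqrt{m^{-\rho}(kd+u)/n}$. This replaces the factor $m^{-\rho}$ of [1] by its square root. See Appendix A.8.

### 3.4 $f$-Information

Let $f:[0,\infty)\to\mathbb R$ be convex and continuous with $f(1)=0$, and let $\mathcal L_f(P,W)=D_f(P_{S,Y}\|P_SP_Y)$. Define
$$\Gamma_f(m)=\sup_{0<t\le1/m}\sqrt{t/(1+t)}\;|f'(t)|,$$
where the supremum includes both one-sided derivatives.

**Theorem 2.** *Put $\bar m=\min_s\min\{\mu_s,\hat\mu_s\}$. For a universal constant $C$, with probability at least $1-\beta$,*
$$\sup_W|\mathcal L_f(\hat P,W)-\mathcal L_f(P,W)|\le C\,\Gamma_f(\bar m)\sqrt{(kd+u)/n}.$$
*For utility the same holds with the $X$-marginals and with $k$ in place of $kd$. For $m>0$, $\Gamma_f(m)$ is finite exactly when $|f(t)-f(0)|=O(\sqrt t)$ as $t\downarrow0$. If this condition fails, then for small fixed $\beta$ the worst-case leakage discrepancy is not $O(1/\sqrt n)$, even for binary variables with marginals bounded away from zero.*

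*Proof.* See Appendix A.10. ∎

The constant in [1] is at least $L/m$, where $L\ge\Gamma_f(m)$ is the Lipschitz constant of $f$ on $[0,1/m]$. For total variation, squared Hellinger distance and Jensen–Shannon divergence, $\Gamma_f$ is bounded independently of $m$. The last two are not covered by [1].

## 4 Optimality of the Bounds

Write $\mathrm{dist}(P_1,P_2)=\sup_W|\mathcal L(P_1,W)-\mathcal L(P_2,W)|$, and let $\mathrm{Ham}$ denote Hamming distance. All the lower bounds for arbitrary estimators come from one lemma.

**Lemma 7.** *Let $P_0$ be a distribution. For $i\le T$ and $g\le G$, let $\phi_{i,g}$ be arrays with zero sum and pairwise disjoint supports, such that $|\phi_{i,g}|\le P_0$ and $\sum\phi_{i,g}^2/P_0\le q$. For $\theta\in\{\pm1\}^T$, $g\in\{1,\dots,G\}^T$ and $0<\delta\le\frac12$, put*
$$P_{\theta,g}=P_0+\delta\sum_i\theta_i\phi_{i,g_i}.$$
*Suppose that always $\mathrm{dist}(P_{\theta,g},P_{\theta',g'})\ge a\delta\,\mathrm{Ham}(\theta,\theta')/T$. If $\beta\le1/11$, then for every estimator of $\mathcal L(P,\cdot)$, under $P_0$ or some $P_{\theta,g}$, the uniform error exceeds*
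$$c\,a\min\Big\{1,\sqrt{\frac{T\log(2G)+u}{nTq}}\Big\}$$
*with probability greater than $\beta$.*

*Proof.* See Appendix B.1. ∎

The main construction, in Appendix B.3, includes symbols of $\mathcal X$ that reveal $S$. A randomized mechanism can route these symbols to the other outputs in any pattern. It can therefore test about $kr$ independent signs of $P$, although an individual leakage value is a single number. The remaining constructions are in Appendices B.2 and B.4–B.6.

## 5 Concluding Remarks

Theorem 1 settles the order of the uniform discrepancy of the empirical distribution for the listed measures, in the regime where that discrepancy is small. Several finer questions are not settled here.

- We have not optimized the dependence of the constants on $\alpha$.
- The terms excluded from part 3 are shown to be necessary only for the empirical distribution. Results on entropy estimation [6, 7, 10] suggest that bias correction may reduce them.
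- We do not claim that Remark 2 is optimal for each $m$, or that Theorem 2 has the optimal alphabet dependence for each $f$.

## Appendix A. Proofs from Section 3

We intersect a bounded number of events of probability at least $1-C\beta$. This is harmless, because replacing $\beta$ by $\beta/C$ changes $u\ge1$ by at most a constant factor. A hat on $N$ or $M$ denotes its value at $\hat P$. Since $R\le c$, a relative error $O(R)$ in a positive quantity gives an additive error $O(R)$ in its logarithm.

### A.1 Lemmas 2 and 3

*Proof of Lemma 2.* If a nonempty set $E$ of cells meets $i$ blocks, in $j_1,\dots,j_i$ cells, put $\kappa(E)=2\psi_b(i)+2\sum_h\psi_\ell(j_h)$. Since $\binom\ell j\le e^{\psi_\ell(j)}$ and $\psi_\ell(j)\ge j$ for $j\le\ell$, we have $\sum_Ee^{-\kappa(E)}\le1$. Apply Lemma 1 to the indicators of the cells of $E$, with $v=u+\kappa(E)$. With probability at least $1-\beta$, for all $E$,
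$$n\sum_Ez\le C\Big(\psi_b(i)+\sum_h\psi_\ell(j_h)+u\Big).$$
Take $E=\{a>t\}$ and integrate over $0<t<\|a\|_\infty$. For the first term use $\psi_b(i)\le\min\{b,i\log(eb)\}$. Block $B$ contains at most $(\|a_B\|_{1/\sigma}/t)^{1/\sigma}$ cells of $E$, so (1) handles the second term. For $\sigma=1$ use $\psi_\ell(j)\le j\log(e\ell)$ instead. ∎

*Proof of Lemma 3.* Write $P_xf=\sum_sP(s,x)f(s)$ and
$$e_x=\max_{f\in\mathcal F_j}\Big|\sqrt{\hat P_xf}-\sqrt{P_xf}\Big|.$$
For each of the $|\mathcal F_j|^k$ choices $(f_x)_{x\in\mathcal X}$, apply Lemma 1 to $\phi_x(s,x')=f_x(s)\mathbf 1\{x'=x\}$. This gives $\sum_xe_x^2\le\zeta_j$ outside an event of probability $\beta e^{-\psi_r(j)}$. These probabilities sum to $O(\beta)$, since $\psi_r(j)\ge\log(ej)$ for $j\ge1$. Now
$$|\hat P_xf_y-P_xf_y|\le2e_x\sqrt{P_xf_y}+e_x^2 .$$
Multiply by $W(x,y)|c_y|$, sum over $x$ and $y$, and apply Cauchy–Schwarz. For $\tilde P$, use $\phi_x(s,x')=p(x|s)f_x(s)$. ∎

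### A.2 Lemma 4

(a) On nonnegative arrays, $\Phi(A)=\sup_h\sum hA$ for some family of nonnegative arrays $h$. Hence $\sqrt{\Phi(A)}$ is a supremum of weighted Euclidean seminorms of $\sqrt A$. Apply the triangle inequality.

(b) The lower bound is Hölder's inequality. For the upper bound let $\gamma=2\alpha$. The second derivative of $\|\cdot\|_\gamma^2$ at $a\ne0$ in direction $h$ is at most
$$2(\gamma-1)\|a\|_\gamma^{2-\gamma}\sum|a|^{\gamma-2}h^2\le2(\gamma-1)\|h\|_\gamma^2 .$$
Taylor's formula at $a=\sqrt v$, with $h=\sqrt{\hat v}-\sqrt v$, gives
$$\|\hat v\|_\alpha\le\|v\|_\alpha+\langle g,2ah\rangle+(2\alpha-1)\|h^2\|_\alpha .$$
Finally, $2ah\le\hat v-v$ and $\langle g,v\rangle=\|v\|_\alpha$. ∎

### A.3 Lemma 5

Every member of $\mathcal A_j$ has at most $j$ elements, which settles the case $d\le k$. Assume $k<d$, and use the seminorm $\|w\|_*=\|P|w|\|_\alpha$. In dimension $h$, any subset of a ball of radius $\varrho$ contains an $\epsilon$-net of size at most $(1+2\varrho/\epsilon)^h$. Let $\mathcal B_j$ be the family of all subsets of members of $\mathcal A_j$. For $j\le1$ it contains only the empty set.

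*Step 1: $1<j\le k$.* Put $L=k/j$. Let $A\subseteq\{Pw>1\}$ with $\|w\|_*^\alpha\le j$. The polytope
$$\Big\{\xi\in[0,L]^k:\ \sum_x\xi_x=k,\quad (P(\xi w))_s=(Pw)_s\ \text{ for } s\in A\Big\}$$
contains the all-ones vector. At a vertex $\xi$, at most $|A|+1$ coordinates lie strictly between $0$ and $L$, and at most $j$ equal $L$. So $w'=\xi w$ has at most $3j$ nonzero coordinates, $\|w'\|_*\le Lj^{1/\alpha}$, and $Pw'>1$ on $A$.

There are at most $(eL)^{3j}$ possible supports. On each, take a net of radius $\frac12(j/2)^{1/\alpha}$ and size at most $(9L)^{3j}$ for the nonnegative vectors of seminorm at most $Lj^{1/\alpha}$. Let $w''$ be a net point nearest to $w'$. Then
$$A\subseteq\{Pw''>\tfrac12\}\cup\{P(2|w'-w''|)>1\}.$$
The first set has at most $(2L)^\alpha j$ elements, so it has at most $(e(2L)^\alpha)^j$ subsets of size at most $j$. The second set belongs to $\mathcal A_{j/2}$. Therefore
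$$\log|\mathcal B_j|\le Cj\log(ek/j)+\log|\mathcal B_{j/2}| .$$
Iterating gives $\log|\mathcal B_j|\lesssim j\log(ek/j)$.

*Step 2: $j>k$.* Take a net of radius $\frac12k^{1/\alpha}$ and size at most $(5j/k)^k$ for $\{w\ge0:\|w\|_*^\alpha\le j\}$. As above, each $A\in\mathcal A_j$ lies in a set
$$U=\{Pw''>\tfrac12\}\cup A',\qquad A'\in\mathcal A_k,\qquad |U|\le(2^\alpha+1)j .$$
By Step 1, there are at most $(Cj/k)^k$ such sets $U$. The set $A$ is cut out of $U$ by a halfspace in $\mathbb R^k$, applied to the rows of $P$. Halfspaces have VC dimension $k+1$, so Sauer's lemma leaves at most $(Cj/k)^{k+1}$ choices of $A$ for each $U$. Hence $\log|\mathcal A_j|\lesssim k\log(ej/k)$. ∎

### A.4 Lemma 6

(a) If $k\le d$, take $K=p$ and $\omega_y=w_y/Q(y)$. Otherwise take $K$ to be the identity and $\omega_y=\lambda_y$.

(b) The inequalities hold for each coordinate of $\omega$, and $K$ averages these coordinates. The pair is determined by $\lfloor\omega/\tau\rfloor$, a nonnegative integer vector with sum at most $3j$. There are $\binom{r+\lfloor3j\rfloor}{r}\le e^{C\psi_r(j)}$ such vectors. ∎

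### A.5 Upper Bounds: Guessing and Maximal $\alpha$-Leakage

*Guessing.* By (2), the discrepancy is at most $\sum_x\|(\hat P-P)(\cdot,x)\|_2$. This has mean at most $\sum_x\sqrt{P_X(x)/n}\le\sqrt{k/n}$. One sample changes it by at most $2/n$, so McDiarmid's inequality gives the claim. The case $S=X$ gives the utility bound.

*Maximal $\alpha$-leakage.* We first show that
$$F(z,W)\lesssim(k+k^\rho\log d+u)/n .$$
For $\alpha=\infty$ this follows from (2) and (5). For finite $\alpha$, (2) and duality give $F(z,W)\le\sum az$. Here $a(s,x)=\pi_s^{1/\alpha}g(s,x)\in[0,1]$ for some distribution $\pi$ and some $g\ge0$ with $\|g(\cdot,x)\|_{1/\rho}\le1$. By Hölder's inequality,
$$\sum_s\|a(s,\cdot)\|_\infty\le\sum_s\|a(s,\cdot)\|_{1/\rho}\le\Big(\sum_{s,x}g^{1/\rho}\Big)^\rho\le k^\rho .$$
Lemma 2, with the rows as blocks and $\sigma=\rho$, proves the bound.

Put $A=\hat P/\mu$. Lemma 4(a) gives
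$$\big|\sqrt{F(A,W)}-\sqrt{F(p,W)}\big|^2\le F(z,W)/m\lesssim R^2 .$$
By Lemma 1 and a union bound, $\max_sz_S(s)\lesssim(\log d+u)/n$. Thus $\hat\mu_s/\mu_s=1+O(R)$ for every $s$, and in particular every $s$ is observed. Since $A=(\hat\mu/\mu)\hat p$ and $F$ is monotone and homogeneous, $F(A,W)=(1+O(R))F(\hat p,W)$. Conclude with (3). ∎

### A.6 Upper Bounds: Arimoto Leakage

The denominator $\|\mu\|_\alpha$ is the value of $N_\alpha(P,W)$ for a constant mechanism. It therefore suffices to show that $N=N_\alpha(P,W)$ has relative error $O(R)$ for all $W$. For $\alpha=\infty$ this follows from Lemma 4(a), (3) and (5).

Let $1<\alpha<\infty$. Discard outputs of probability zero and put $g_y=(Pw_y/\|Pw_y\|_\alpha)^{\alpha-1}$, so that $N=P[g_Y(S)]$. We have $(\sqrt{\hat Pw_y}-\sqrt{Pw_y})^2\le zw_y$ entrywise. Lemma 4(b), (2) and (5) give
$$0\le\hat N-\hat P[g_Y(S)]\lesssim(kd^{1/\alpha}+u)/n .$$

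For $0<t<1$, the set $\{g_y>t\}$ belongs to $\mathcal A_{j(t)}$, where $j(t)$ is the least power of two not below $t^{-1/\rho}$. By Lemma 5, Lemma 3 applies to the indicators of these sets. By (1),
$$\bar\zeta:=\int_0^1\zeta_{j(t)}\,dt\lesssim(kr^{1/\alpha}+u)/n .$$
Integrating the bound of Lemma 3 over $t$ and using Cauchy–Schwarz yields
$$|(\hat P-P)[g_Y(S)]|\le2\sqrt{\bar\zeta N}+\bar\zeta .$$
Divide the two error bounds by $N\ge d^{-\rho}$. The relative error is at most a constant times $\sqrt{d^\rho\bar\zeta}+d^\rho\bar\zeta+(kd+d^\rho u)/n\lesssim R$. ∎

### A.7 Upper Bounds: Shannon Leakage

Let $\bar\lambda_y=P_Y(y)/Q(y)=\langle\mu,\lambda_y\rangle$. The information density of $(S,Y)$ under $P$ is $\log\lambda_y(s)-\log\bar\lambda_y$. The empirical mutual information minus the true one therefore equals
$$(\hat P-P)[\log\lambda_Y(S)-\log\bar\lambda_Y]+D(\hat P_{S,Y}\|P_{S,Y})-D(\hat\mu\|\mu)-D(\hat P_Y\|P_Y).$$
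By data processing and (4), each divergence is $O((kd+u)/n)=O(R)$.

Both $\lambda_y$ and $\bar\lambda_y$ have the form in Lemma 6(b). For $\bar\lambda_y$, use the matrix whose rows all equal $\mu^{\mathsf T}K$. Since $Q$ is a distribution, both satisfy $P[1/\lambda]\le1$. We treat them together and call either one $\lambda$.

Put $a=(kr+u)/n\le1$, and choose a level $\tau_0\in(a/2,a]$. Telescoping gives
$$\log\lambda=\log(4r)-\sum_{\tau_0\le\tau\le2r}f_\tau-f_*,\qquad f_\tau=\log\frac{\lambda^{(2\tau)}+2\tau}{\lambda^{(\tau)}+\tau},\qquad f_*=\log\frac{\lambda^{(\tau_0)}+\tau_0}{\lambda}.$$
By Lemma 6(b), $0\le f_\tau\le\min\{1,\tau/\lambda\}$, so $P[f_\tau]\le\min\{1,\tau\}$. Lemma 3 gives
$$|(\hat P-P)[f_\tau]|\le2\sqrt{\zeta(\tau)\min\{1,\tau\}}+\zeta(\tau).$$
By (6), the levels $\tau_0\le\tau\le1$ contribute $O(\sqrt a+a\log^2(e/a))=O(\sqrt a)$. There are $O(\log r)$ levels $\tau>1$, and they contribute $O(\sqrt{kr/n}+\log r\sqrt{u/n})$.

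Finally, $f_*\ge0$ and $P[e^{f_*}]\le1+\tau_0$. Hence $P[f_*]\le\tau_0$, and the Donsker–Varadhan inequality gives $\hat P[f_*]\le D(\hat P\|P)+\tau_0$. Every contribution is $O(R)$. ∎

### A.8 Upper Bounds: Sibson Leakage

*The case $1<\alpha<2$.* Put $\Psi_y=\sum_s\mu_s\lambda_y(s)^\alpha$ and $\hat\Psi_y=\sum_s\hat\mu_s\hat\lambda_y(s)^\alpha$. Then $M=\sum_yQ(y)\Psi_y^{1/\alpha}$, and likewise for $\hat M$. Define
$$\eta^\alpha=(kd+r^{\alpha-1}u)/n,\qquad c_y=\operatorname{sign}(\hat\Psi_y-\Psi_y)\,(\Psi_y+\eta^\alpha)^{-\rho}.$$
Note that $\eta\lesssim R$ and $|c_y|\le\eta^{1-\alpha}$. Apply $|a^{1/\alpha}-b^{1/\alpha}|\le|a-b|/b^\rho$ to $a=\hat\Psi_y+\eta^\alpha$ and $b=\Psi_y+\eta^\alpha$. This gives
$$|\hat M-M|\le\eta+\sum_yQ(y)c_y(\hat\Psi_y-\Psi_y).$$
Let $B(a,b)=a^\alpha-b^\alpha-\alpha b^{\alpha-1}(a-b)\ge0$ and $h=c_Y\lambda_Y(S)^{\alpha-1}$. The last sum equals
$$\alpha(\hat P-\tilde P)[h]+(\tilde P-P)[h]+\sum_{y,s}Q(y)c_y\hat\mu_sB(\hat\lambda_y(s),\lambda_y(s)). \tag{7}$$

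For the linear terms, sum over all levels to write
$$\lambda^{\alpha-1}=\sum_\tau\tau^{\alpha-1}f_\tau,\qquad \tau^{\alpha-1}f_\tau=(\lambda^{(\tau)})^{\alpha-1}-(\lambda^{(2\tau)})^{\alpha-1}.$$
Here $0\le f_\tau\le1$ and $\tau^{\alpha-1}f_\tau\le\lambda^{\alpha-1}$. By Jensen's inequality and (3),
$$P[c_Y^2\lambda_Y(S)^{\alpha-1}]=\sum_yQ(y)c_y^2\Psi_y\le\sum_yQ(y)\Psi_y^{(2-\alpha)/\alpha}\le M^{2-\alpha}\le M .$$
Lemma 3 thus bounds both $|(\hat P-P)[h]|$ and $|(\tilde P-P)[h]|$ by
$$\sum_\tau\Big(2\sqrt{M\zeta(\tau)\tau^{\alpha-1}}+\eta^{1-\alpha}\zeta(\tau)\tau^{\alpha-1}\Big)\lesssim\sqrt{M(kr+r^{\alpha-1}u)/n}+\eta .$$
The sums are evaluated with (6). They converge at small $\tau$ because $\alpha>1$, and their $kr$ part is bounded at large $\tau$ because $\alpha<2$.

For the last term of (7), homogeneity and compactness give $B(a,b)\lesssim\max\{a,b\}^{\alpha-1}(\sqrt a-\sqrt b)^2$. We also have
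$$Q(y)\big(\sqrt{\hat\lambda_y}-\sqrt{\lambda_y}\big)^2\le(\sqrt{\hat p}-\sqrt p)^2w_y,\qquad \hat\mu(\sqrt{\hat p}-\sqrt p)^2\le2z+2pz_S .$$
That term is therefore at most
$$C\eta^{1-\alpha}\sum_{s,x}a\,(z+pz_S),\qquad a(s,x)=\sum_yW(x,y)\max\{\lambda_y(s),\hat\lambda_y(s)\}^{\alpha-1}.$$
We have $\|a\|_\infty\le(3r)^{\alpha-1}$. By Jensen's inequality,
$$\sum_xa(s,x)^{1/(\alpha-1)}\le\sum_y3kQ(y)\big(\lambda_y(s)+\hat\lambda_y(s)\big)=6k .$$
Lemma 2, with the rows as blocks and $\sigma=\alpha-1$, gives $\sum az\lesssim\eta^\alpha$. By (4), $\sum apz_S\lesssim r^{\alpha-1}(d+u)/n\le\eta^\alpha$. The last term of (7) is thus $O(\eta)$. Dividing by $M\ge1$ finishes this case.

*The case $2\le\alpha<\infty$.* Entrywise,
$$|\hat\mu^{1/\alpha}\hat p-\mu^{1/\alpha}p|\le\hat\mu^{1/\alpha}|\hat p-p|+z_S^{1/\alpha}p .$$
Both terms have the form $\nu_s^{1/\alpha}b(s,x)$ with $\sum_x\|b(\cdot,x)\|_\infty\le2r$. Hölder's inequality gives
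$$\sum_x\|\nu^{1/\alpha}b(\cdot,x)\|_\alpha\le(2r)^{1-2/\alpha}Z^{2/\alpha},\qquad Z=\sum_x\|\sqrt\nu\,b(\cdot,x)\|_2 .$$
By (2) and (3), it suffices to show that $Z^2\lesssim(kd+ru)/n$ for both terms.

For the second term, $\sum_x\max_sp(x|s)\le r$ and Cauchy–Schwarz give $Z^2\le r\sum_sz_S(s)$. Now use (4).

For the first term, condition on the observed values of $S$, with counts $n_s$. The rows are then independent.

- If $d<k$, use $\mathbb EZ\le\sum_x(\sum_sp(x|s)/n)^{1/2}\le\sqrt{kd/n}$. A sample in row $s$ changes $Z$ by at most $2/\sqrt{nn_s}$. The squares of these bounds sum to at most $4d/n$, and McDiarmid's inequality applies.
- If $k\le d$, use $Z^2\le\frac kn\sum_sV_s^2$, where $V_s=\sqrt{n_s}\,\|\hat p(\cdot|s)-p(\cdot|s)\|_2$. Each $V_s$ has mean at most $1$, so McDiarmid's inequality gives $\mathbb Ee^{cV_s^2}\le2$. By independence, $\sum_sV_s^2\lesssim d+u$ with probability at least $1-\beta$. ∎

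*Proof of Remark 2.* Since $|t^\rho-1|\le|t-1|$, we have entrywise
$$\big|\sqrt{\hat\mu^{1/\alpha}\hat p}-\sqrt{\mu^{1/\alpha}p}\big|\le m^{-\rho/2}(\sqrt z+\sqrt{\hat pz_S}).$$
Lemma 4(a) and (2) give $|\sqrt{\hat M}-\sqrt M|\le2m^{-\rho/2}\mathsf h(\hat P,P)$. Apply (3) and (4). ∎

### A.9 Upper Bounds: Utility

Here $S=X$, and we regard $P$, $\hat P$ and $z$ as vectors on $\mathcal X$. By (4), $\mathsf h^2=\sum z\lesssim(k+u)/n$.

*Arimoto.* Lemma 4(a) gives $|\sqrt{\hat N}-\sqrt N|\le\mathsf h$, and $N\ge k^{-\rho}$.

*Sibson.* By duality, $M=\sup_a\sum_xa_xP(x)^{1/\alpha}$ over a subset of $[0,1]^k$ that depends only on $W$. Also $\sum z^{1/\alpha}\le k^\rho\mathsf h^{2/\alpha}$. If $\alpha\ge2$, then $|\hat M-M|\le\sum z^{1/\alpha}$. If $\alpha<2$, then $M^{\alpha/2}$ is a supremum of weighted $\ell_{2/\alpha}$ seminorms of $\sqrt P$, so $|\hat M^{\alpha/2}-M^{\alpha/2}|\le(\sum z^{1/\alpha})^{\alpha/2}$. In both cases use $M,\hat M\ge1$.

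*Shannon.* Put $P_t=(1-t)P+t\hat P$. Since $P_t\ge\min\{t,1-t\}(P+\hat P)$ and $(\hat P-P)^2\le2z(P+\hat P)$,
$$\int_0^1\Big(\sum\frac{(\hat P-P)^2}{P_t}\Big)^{1/2}dt\le4\,\mathsf h(\hat P,P). \tag{8}$$
The derivative of $I(X;Y)$ along this segment is $\sum(\hat P-P)h_t$, where
$$0\le h_t(x)=D(W(x,\cdot)\|P_tW)\le\log(1/P_t(x)).$$
Every distribution on $k$ points satisfies $\sum P_t\log^2(1/P_t)\lesssim\log^2k$. By Cauchy–Schwarz and (8), the discrepancy is $O(\mathsf h\log k)$. ∎

### A.10 Theorem 2

Follow the segment from $P$ to $\hat P$; inequality (8) also holds for joint distributions. Let $J$ be the current law of $(S,Y)$, with marginals $a$ and $b$. Put $t=J/(ab)\le1/\bar m$ and $\Gamma=\Gamma_f(\bar m)$. Almost everywhere on the segment, the derivative of the $f$-information is
$$\sum\dot Jf'(t)+\sum(\dot ab+a\dot b)\big(f(t)-tf'(t)\big).$$
Cells where $J$ vanishes throughout contribute only their $f(0)$ term.

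We have $\sum Jf'(t)^2\le\Gamma^2\sum ab(1+t)=2\Gamma^2$. By Cauchy–Schwarz, data processing and (8), the first sum integrates to $O(\Gamma\mathsf h)$.

Integrating $|f'(t)|\le\Gamma(1+t^{-1/2})$ from $1$ gives $|f(t)|\le3\Gamma(1+t)$. Also $t|f'(t)|\le\Gamma(1+t)$. Since $\sum_sa_s(1+t)=\sum_yb_y(1+t)=2$, the second sum is $O(\Gamma\|\hat P-P\|_1)=O(\Gamma\mathsf h)$. Now (4) proves the leakage bound, and $S=X$ gives the utility bound.

If $\Gamma_f(m)<\infty$, integration gives $|f(t)-f(0)|=O(\sqrt t)$. The converse holds because convexity gives $-f'(t)\le(f(0)-f(t))/t$.

For necessity, give one cell of $\{0,1\}^2$ mass $1/n$, give the other three equal masses, and let $W$ be the identity. With probability bounded below, the small cell is unobserved and the other frequencies err by $O(n^{-1/2})$. The discrepancy is then at least $c|f(0)-f(t_n)|-O(n^{-1/2})$, where $t_n\sim9/n$. Since $f$ is monotone near $0$, a bound $O(n^{-1/2})$ forces $|f(t)-f(0)|=O(\sqrt t)$. ∎

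## Appendix B. Proofs from Section 4

Each rate is comparable to its largest term, so we treat the terms separately.

Two constructions use pairs of symbols $x_i^+,x_i^-$. Given $\theta\ne\theta'$, after exchanging them if necessary, the set $J=\{i:\theta_i=1,\ \theta_i'=-1\}$ has size at least $\mathrm{Ham}(\theta,\theta')/2$. The mechanism $W_J$ reveals $x_i^+$ for $i\in J$ and merges all other symbols into one output.

### B.1 Lemma 7

Let $\bar P_\theta$ be the average of $P_{\theta,g}^{\otimes n}$ over $g$. Because the supports are disjoint,
$$\mathbb E_{P_0}\Big(\frac{d\bar P_\theta}{dP_0^{\otimes n}}\Big)^2\le\mathbb E_{g,g'}\big(1+q\delta^2\,\#\{i:g_i=g_i'\}\big)^n\le\Big(1+\frac{e^{nq\delta^2}-1}G\Big)^T .$$
Put $b=(T+u)/(8T)$. Choose the largest $\delta\le\frac12$ with $nq\delta^2\le\log(1+G(e^b-1))$. The second moment is then at most $e^{(T+u)/8}$. The logarithm is at least $\max\{b,\log(1+G/8)\}\gtrsim\log(2G)+u/T$, so $a\delta$ has the order claimed in the lemma.

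The Gilbert–Varshamov bound gives a code $\mathcal C\subseteq\{\pm1\}^T$ with minimum distance at least $T/4$ and $|\mathcal C|\ge e^{T/8}>1$. Suppose that an estimator has uniform error at most $\epsilon<a\delta/16$, with probability at least $1-\beta$, under all the distributions in question. For $\theta\in\mathcal C$, let $A_\theta$ be the event that its output is within $\epsilon$ of $\mathcal L(P_{\theta,g},\cdot)$ for some $g$. These events are disjoint, and at most one of them meets the event of success under $P_0$. By Cauchy–Schwarz, $P_0^{\otimes n}(A_\theta)\ge\frac14e^{-(T+u)/8}$. Hence
$$\beta\ge\tfrac14(|\mathcal C|-1)e^{-(T+u)/8}\ge\tfrac18\beta^{1/8},$$
which is false for $\beta\le1/11$. ∎

### B.2 Utility

Assume $k\ge4$. Take $T=\lfloor k/4\rfloor$ pairs, with mass $q_0\le1/(4k)$ on each paired symbol. Spread the remaining mass evenly on the other symbols; each gets between $3q_0$ and $2/k$. Let $G=1$, and let $\phi_i$ move mass $q_0$ from $x_i^-$ to $x_i^+$. Lemma 7 gives a lower bound of order
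$$a\min\big\{1,\sqrt{(k+u)/(nkq_0)}\big\}.$$

To find $a$, use $W_J$. Pairs outside $J$ affect the utility in the same way under $\theta$ and $\theta'$. It suffices to vary the common mass $b$ of the symbols $x_i^+$, $i\in J$, from $q_0(1-\delta)$ to $q_0(1+\delta)$, with $x_i^-$ having mass $2q_0-b$.

- *Guessing.* Take $q_0=1/(4k)$. The derivative in $b$ is $|J|$, so $a\asymp1$.
- *Shannon.* Take the same $q_0$. The utility is $H(Y)$, with derivative $|J|\log((1-|J|b)/b)\ge|J|\log k$. So $a\asymp\log k$.
- *Arimoto.* Take $q_0=k^{-1-\rho}/4$. The denominator is the same at both endpoints. The numerator is $|J|b+\|v\|_\alpha\asymp k^{-\rho}$, where $v$ lists the merged masses. Since $\|v\|_\alpha\ge3q_0\ge2(2q_0-b)$, its derivative is at least $(1-2^{1-\alpha})|J|$. So $a\asymp1$.
- *Sibson.* Here $M=|J|b^{1/\alpha}+(1-|J|b)^{1/\alpha}$. If $q_0\le k^{-\alpha}/4$, then $M\asymp1$ and its derivative is of order $|J|q_0^{-\rho}$, so $a\asymp kq_0^{1/\alpha}$. Take $q_0=k^{-\alpha}/4$ if $\alpha\le2$, and $q_0=(k+u)/(4kn)$ otherwise. The latter is admissible because $R\le1$.

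These choices give the four utility rates. ∎

### B.3 Shannon, Arimoto and Sibson Leakage: the First Summand

Let $1\le\alpha<\infty$, and let $\ell$ be even with $2\le\ell\le\min\{d,k/4\}$. Put $k'=2\lfloor k/4\rfloor$ and $\kappa=(\ell/d)^\rho$. Use $k'$ ordinary symbols $x$, special symbols $a_1,\dots,a_\ell$, and one more symbol $x_0$.

Let $\sigma$ be the $\ell\times k'$ array tiled by the $T=\ell k'/4$ blocks $\theta_i\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$. For $s\le\ell$ set
$$P_\theta(s,x)=\frac{\kappa(1+\delta\sigma_{sx})}{2\ell k'},\qquad P_\theta(s,a_s)=\frac\kappa{2\ell},$$
and set $P_\theta(s,x_0)=(1-\kappa)/d$ for all $s$. This is a family as in Lemma 7, with $G=1$ and $Tq=\kappa/2$.

Let $W_\theta$ reveal the ordinary symbols and $x_0$, and send $a_s$ to the ordinary symbol $x$ with probability $(1+\sigma_{sx})/k'$. Under $P_{\theta'}$, with array $\sigma'$,
$$P_{S,Y}(s,x)=\frac\kappa{2\ell k'}(2+\sigma_{sx}+\delta\sigma'_{sx}).$$
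Neither marginal depends on $\theta'$. Up to the common factor, each disagreement between $\theta$ and $\theta'$ replaces the entries $(3+\delta,1-\delta)$ by $(3-\delta,1+\delta)$ in two columns. For $\varphi(t)=t^\alpha$, or $\varphi(t)=t\log t$ when $\alpha=1$, this lowers the sum of $\varphi$ over each of these columns by
$$\int_{-\delta}^\delta\big(\varphi'(3+t)-\varphi'(1+t)\big)\,dt\gtrsim\delta .$$

For $\alpha=1$, the mutual information thus drops by at least $c\delta\,\mathrm{Ham}(\theta,\theta')/T$. For $\alpha>1$, the column sums are of order $\ell$, so $N_\alpha$ drops by at least $c\kappa\ell^{-\rho}\delta\,\mathrm{Ham}(\theta,\theta')/T$. Moreover $N_\alpha\asymp\kappa\ell^{-\rho}=d^{-\rho}$. In both cases $a\asymp1$, and Lemma 7 gives the lower bound
$$c\sqrt{(d/\ell)^\rho(k\ell+u)/n}.$$

The choices $\ell\asymp r$ and $\ell=2$ give the first summand of the Arimoto rate. For Shannon leakage they give $\sqrt{(kr+u)/n}$. For Sibson leakage, run the construction on only $\ell\asymp r$ values of $S$. Then $S$ is uniform on its support, Sibson's and Arimoto's measures coincide, and we again get $\sqrt{(kr+u)/n}$.

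If $r\ge4$, apply Appendix B.2 with $S=X$ on $r$ symbols. This supplies $\log r\sqrt{u/n}$ for Shannon leakage and $(r^{\alpha-1}u/n)^{1/\max\{2,\alpha\}}$ for Sibson leakage. If $r<4$ and $\alpha\le2$, these terms are already covered. ∎

### B.4 Maximal $\alpha$-Leakage, Order Infinity and Guessing

Give the first $d-1$ rows mass $m$ each, and give the last row the rest. Among the first $d-1$ rows, choose $j$ disjoint groups of $G$ rows. Each group owns $t$ pairs of symbols. Each of its rows puts conditional probability $p_0$ on each owned symbol and the rest on $x_0$. All other rows, including the last, are concentrated on $x_0$.

Let $\phi_{i,g}$ move mass $mp_0$ from $x_i^-$ to $x_i^+$ in the $g$th row of the group that owns pair $i$. Then $T=jt$ and $q=2mp_0$, and the $S$-marginal is fixed. We use $W_J$, and in each case below $1\le F\le2$.

*The case $\alpha=\infty$.* Take $j=1$, $G=d-1$, $t=\lfloor(k-1)/2\rfloor$ and $p_0=1/(2t)$. Then $F=1+|J|p_0(1+\delta)$ under $\theta$, and $F\le1+|J|p_0$ under $\theta'$. So $a\asymp1$ and $Tq=m$, and Lemma 7 gives $\sqrt{(k\log d+u)/(nm)}$.

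When $m=1/d$, the variable $S$ is uniform and $\mathcal L_\infty^{\rm A}=\mathcal L_\infty^{\max}$. This proves the Arimoto row of order infinity. With only two rows and $m=1/2$, we have $\mathcal L_c=F/2$, which proves the guessing row.

*The case $1<\alpha<\infty$.* Consider a channel with one row concentrated on the output $0$ and $b$ further rows, the $i$th of which puts $v$ on output $i$ and $1-v$ on $0$. Let $\Phi_b(v)$ be its value of $F$. This function is convex, and $\Phi_b(0)=1$. Taking $\pi=1/(2b)$ on each of the $b$ rows gives the lower bound in
$$1+(2^{-1/\alpha}-\tfrac12)b^\rho v\le\Phi_b(v)\le1+b^\rho v ,$$
and Hölder's inequality gives the upper bound. Hence $\Phi_b$ is increasing, and by convexity
$$\Phi_b((1+\delta)v)-\Phi_b(v)\ge\delta(\Phi_b(v)-1)\gtrsim\delta b^\rho v. \tag{9}$$

First take $j=G=1$, with $t$ and $p_0$ as before. The two values of $F$ are $\Phi_1(|J|p_0(1\pm\delta))$. By (9), $a\asymp1$, and Lemma 7 gives $\sqrt{(k+u)/(nm)}$.

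If $d<k^2$, then $k^\rho\log d\lesssim k$ and we are done. Otherwise take
$$t=1,\qquad j=\lfloor(k-1)/2\rfloor,\qquad G=\lfloor(d-1)/j\rfloor,\qquad p_0=j^{-\rho}/2 .$$
Under $\theta$, the perturbed rows show that $F\ge\Phi_{|J|}(p_0(1+\delta))$. Under $\theta'$, every row is a mixture of rows of the channel that defines $\Phi_{|J|}(p_0)$. Jensen's inequality then gives $F\le\Phi_{|J|}(p_0)$. Since $(|J|/T)^\rho\ge|J|/T$, (9) gives $a\asymp1$. Lemma 7 yields $\sqrt{k^\rho\log d/(nm)}$. ∎

### B.5 The Term $kd/n$

Let $1\le\alpha<\infty$. If $d\le k$, the first summand dominates, so assume $d>k\ge k_0$. Let $P$ be uniform and $W$ the identity, so that the true leakage is zero. Arimoto's conditional entropy is nonincreasing in $\alpha$ [14]. Writing $H_\alpha$ for Rényi entropy, we obtain
$$\mathcal L^{\rm A}_\alpha(\hat P,W)\ge D(\hat P\|P)-D(\hat P_X\|P_X)-\big(\log d-H_\alpha(\hat\mu)\big).$$
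Each of the following three bounds holds with probability at least $0.9$.

- $D(\hat P\|P)\ge c\,kd/n$. Indeed, $\mathbb E|\mathrm{Bin}(n,q)-nq|\ge\sqrt{nq(1-q)/2}$ for $1/n\le q\le1-1/n$ [15]. So $\mathbb E\|\hat P-P\|_1\ge\frac12\sqrt{kd/n}$. Apply McDiarmid's and Pinsker's inequalities.
- $D(\hat P_X\|P_X)\le Ck/n$, by (4).
- $\log d-H_\alpha(\hat\mu)\le Cd/n$. For $\alpha=1$ use (4). For $\alpha>1$, Lemma 4(b) gives $\|\hat\mu\|_\alpha\le d^{-\rho}+C\|z_S\|_\alpha$. The bound (5), applied to the marginal as a single column, gives $\|z_S\|_\alpha\lesssim d^{1/\alpha}/n$.

For large $k_0$, the discrepancy is therefore at least $c\,kd/n$ with probability at least $0.7$. ∎

### B.6 The Remaining Sibson Terms

Let $\Lambda$ be a large constant depending on $\alpha$, and assume $k_0>\Lambda+1$. Take $j=1$ if $\alpha\le2$, and $j=\min\{d-1,\lfloor(k-1)/\Lambda\rfloor\}\asymp r$ otherwise. Form $j$ disjoint groups, each with $G=\lfloor(d-1)/j\rfloor$ rows and $t=\lfloor(k-1)/j\rfloor\ge\Lambda$ symbols of its own.

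Give every cell within a group mass $1/(\Lambda n)$. Put the remaining mass on a cell $(d,x_0)$ whose row and column are otherwise unused. Revealing a group symbol contributes $b$ to $M$, where $b^\alpha=Gt^{1-\alpha}/(\Lambda n)$. Put
$$\epsilon=jtb\asymp j^{1-2/\alpha}(kd/n)^{1/\alpha}.$$
This is the term that we need. The total mass of the groups is $j^{1-\alpha}\epsilon^\alpha\le\epsilon^\alpha$.

Fix a group symbol $x$. Let $V$ count the samples in column $x$ whose row contains at most $8t/\Lambda$ samples. Given that a particular sample lies in column $x$, its row count has mean at most $2t/\Lambda$. With $\nu=G/\Lambda$, Markov's inequality gives $\mathbb EV\ge3\nu/4$. Comparison with the full column count gives $\mathbb EV^2\le\nu+\nu^2$.

Call $x$ *good* if $V\ge3\nu/8$. By the Paley–Zygmund inequality, this has probability at least $p_1=9/(64(1+\Lambda))$. Write $n_{sx}$ and $n_s$ for the cell and row counts. For a good symbol and large $\Lambda$,
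$$\sum_s\hat\mu_s\hat p(x|s)^\alpha=\frac1n\sum_{s:\,n_s>0}n_{sx}^\alpha n_s^{1-\alpha}\ge\frac Vn\Big(\frac{8t}\Lambda\Big)^{1-\alpha}\ge\frac38\Big(\frac\Lambda8\Big)^{\alpha-1}b^\alpha\ge(2b)^\alpha .$$

The number $g$ of good symbols is at least $p_1jt/2$ with probability at least $p_1/2$. By Markov's inequality, $1-\hat\mu_d\le4\epsilon^\alpha/p_1$ with probability at least $1-p_1/4$. Let $W$ reveal the good symbols and merge all the others. This choice may depend on the sample, because the discrepancy is a supremum over $W$. Then $M\le1+gb\le2$ and $\hat M\ge\hat\mu_d+2gb$. With probability at least $p_1/4$,
$$\hat M-M\ge p_1\epsilon/2-4\epsilon^\alpha/p_1\gtrsim\epsilon ,$$
since $\epsilon$ is small and $\alpha>1$. Take $\beta_0<p_1/4$.

It remains to obtain $(u/n)^{1/\alpha}$ when $\alpha>2$ and $r<4$. Let $S=X$ be binary, with one symbol of mass $u/(4n)$, and let $W$ be the identity. The true leakage is of order $(u/n)^{1/\alpha}$. With probability at least $e^{-u/2}>\beta$, that symbol is unobserved and the empirical leakage is zero. This completes the proof of Theorem 1. ∎

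## References

1. M. Diaz, H. Wang, F. P. Calmon and L. Sankar, "On the robustness of information-theoretic privacy measures and mechanisms," *IEEE Trans. Inf. Theory* 66 (2020). arXiv:1811.06057.
2. O. Shamir, S. Sabato and N. Tishby, "Learning and generalization with the information bottleneck," *Theoret. Comput. Sci.* 411 (2010).
3. I. Issa, A. B. Wagner and S. Kamath, "An operational approach to information leakage," *IEEE Trans. Inf. Theory* 66 (2020). arXiv:1807.07878.
4. L. Grosse, S. Saeidian, M. Skoglund and T. J. Oechtering, "Privacy mechanism design based on empirical distributions," arXiv:2509.22428.
5. L. Paninski, "Estimation of entropy and mutual information," *Neural Comput.* 15 (2003).
6. J. Jiao, K. Venkat, Y. Han and T. Weissman, "Minimax estimation of functionals of discrete distributions," *IEEE Trans. Inf. Theory* 61 (2015).
7. Y. Wu and P. Yang, "Minimax rates of entropy estimation on large alphabets via best polynomial approximation," *IEEE Trans. Inf. Theory* 62 (2016).
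8. J. Acharya, A. Orlitsky, A. T. Suresh and H. Tyagi, "Estimating Rényi entropy of discrete distributions," *IEEE Trans. Inf. Theory* 63 (2017).
9. A. Adibi and P. Krysta, "Tight sample bounds for Rényi and min-entropy estimation," arXiv:2607.16966.
10. Q. Wang, "Settling the sample complexity of Rényi entropy estimation," arXiv:2610.10389.
11. L. Paninski, "A coincidence-based test for uniformity given very sparsely sampled discrete data," *IEEE Trans. Inf. Theory* 54 (2008).
12. R. Agrawal, "Finite-sample concentration of the multinomial in relative entropy," *IEEE Trans. Inf. Theory* 66 (2020). arXiv:1904.02291.
13. J. Liao, O. Kosut, L. Sankar and F. P. Calmon, "Tunable measures for information leakage and applications to privacy-utility tradeoffs," *IEEE Trans. Inf. Theory* 65 (2019).
14. S. Fehr and S. Berens, "On the conditional Rényi entropy," *IEEE Trans. Inf. Theory* 60 (2014).
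15. D. Berend and A. Kontorovich, "A sharp estimate of the binomial mean absolute deviation with applications," *Statist. Probab. Lett.* 83 (2013).
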